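# A short proof of Mazet's theorem on genus-one r-noids with horizontal ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet proved that every polygon bounding an immersed polygonal disk is the flux polygon of an Alexandrov-embedded minimal surface of genus one with horizontal catenoidal ends. We give a short proof. The period that has to vanish is the gradient of a positive energy on the disk. This energy tends to zero along the bisectors of the convex vertices, and a mountain pass between two such vertices closes the period.

## 1. Introduction

An *r-noid* is a complete, properly immersed minimal surface $X:M=\overline M\setminus\{p_1,\dots,p_r\}\to\mathbb R^3$ with finite total curvature and $r$ embedded ends. Its ends are *horizontal* if their flux vectors are horizontal. It is *Alexandrov-embedded* if $\overline M$ bounds a compact 3-manifold $\overline{\mathcal B}$ and $X$ extends to a proper local diffeomorphism $\overline{\mathcal B}\setminus\{p_1,\dots,p_r\}\to\mathbb R^3$.

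An Alexandrov-embedded $r$-noid with horizontal ends is symmetric in a horizontal plane [CR]. In genus one, the reflection fixes two circles of $\overline M$, and $M$ is of *type I* if all the $p_j$ lie on one of them. In that case, number the $p_j$ along the boundary of the upper half of $M$, oriented by the outward normal. If the flux at $p_j$ is $2v_j$, then $(v_1,\dots,v_r)$ is the *flux polygon* of $M$.

An *immersed polygonal disk* is a compact flat disk $\mathcal P$ with piecewise straight boundary, together with an orientation-preserving local isometry $x:\mathcal P\to\mathbb R^2$. Let $P_1,\dots,P_r$ be its vertices, in the order of the boundary orientation. It is *bounded by* the polygon with edges $v_j=x(P_{j+1})-x(P_j)$. Its interior angles may be any positive numbers.

**Theorem** (Mazet [M2, Theorem 2]). *Let $v_1,\dots,v_r\in\mathbb R^2$ be nonzero vectors such that $(v_1,\dots,v_r)$ bounds an immersed polygonal disk. Then $(v_1,\dots,v_r)$ is the flux polygon of an Alexandrov-embedded $r$-noid of genus one and type I with horizontal ends.*

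### Previous work

Cosín and Ros [CR] showed that these polygons are exactly the flux polygons in genus zero, and Mazet gave another existence proof in [M1]. Symmetric genus-one examples are due to Karcher (see [M2, §6]) and to Berglund and Rossman [BR]. Kato and Muroya [KM] reduced the genus-one problem with prescribed flux to equations on a torus and constructed further families.

The only proof of the theorem known to me is that of [M2]. It has three main steps.

1. It proves existence and uniqueness for a Jenkins–Serrin problem on an infinite-sheeted domain branched at a point $Q\in\mathcal P$.
2. It proves regularity over $Q$ by a Courant–Lebesgue argument.
3. It computes the degree of the period, as a function of $Q$, on a blow-up of $\partial\mathcal P$.

The third step requires a classification of the rescaled limits at a vertex. It also uses the genus-zero theory, the compactness theory of surfaces of finite total curvature, and nonexistence theorems on sectors.

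### What is new

The theorem is Mazet's. The contribution here is the proof, which rests on three observations.

* The period is the gradient of an energy $E(Q)$, defined by a convex minimization problem for a single-valued function (§4).
* To find a critical point of $E$, one need not identify any degenerate limit of surfaces. Two applications of the divergence theorem suffice (§5).
* The Gauss map is a proper map to the disk. Boundary regularity, conformal type and finite total curvature then all follow by Schwarz reflection (§6).

I keep the domain used in [M1, M2], and Mazet's idea of moving $Q$. No result of [CR], [M1] or [M2] is used. I do not recover Mazet's additional information on the boundary values and degree of the period map, which the theorem does not need.

Besides textbook material, the proof uses two classical results about graphs over a round disk, stated in §2. The textbook material consists of elliptic regularity, maximum principles, uniformization and the Weierstrass representation. It includes the following fact [JM, S]. A puncture at which $\partial X$ has a double pole is a complete, proper, embedded end of finite total curvature. If its flux is nonzero, the end is asymptotic to a half-catenoid whose axis is parallel to the flux.

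## 2. Maximal graphs

On a flat surface, a *solution* means a smooth function $u$ with $|\nabla u|<1$ that satisfies the maximal surface equation
$$\operatorname{div}(W\nabla u)=0,\qquad W=(1-|\nabla u|^2)^{-1/2}.$$
Equivalently,
$$(1-|\nabla u|^2)\Delta u+D^2u(\nabla u,\nabla u)=0.\tag{1}$$
This is the Euler–Lagrange equation of the area $\mathcal A(u)=\int\sqrt{1-|\nabla u|^2}$, whose integrand is strictly concave in $\nabla u$. The function $u$ will be the height function of our minimal surface.

To a solution we associate the stress tensor of Born–Infeld electrostatics,
$$T=W\,\nabla u\otimes\nabla u+W^{-1}\mathrm{Id}.$$
It is symmetric, has eigenvalues $W$ and $W^{-1}$, and satisfies $T\nabla u=W\nabla u$. For a constant vector $e$,
$$\operatorname{div}(Te)=W\nabla u\cdot\nabla\partial_eu+\partial_e(W^{-1})=0.$$

The two classical results are the following.

**(BS)** (Bartnik–Simon [BS, Theorem 4.1].) *If $\varphi$ has Lipschitz constant less than $1$ on a closed round disk $\overline D$, there is a solution on $D$ that is continuous on $\overline D$ and equals $\varphi$ on $\partial D$.*

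**(H)** (E. Hopf [H].) *If the graph of $f$ over a disk of radius $\rho$ is minimal, then its Gauss curvature over the centre satisfies $(1+|\nabla f|^2)|K|\le C\rho^{-2}$, with $C$ an absolute constant.*

Let $J$ be the rotation by $\pi/2$. For a solution $u$ on a disk of radius $\rho$, define $f$ by $\nabla f=WJ\nabla u$. This is Calabi's correspondence [Ca]. Then $1+|\nabla f|^2=W^2$, and the graph of $f$ is minimal, with unit normal $(-J\nabla u,W^{-1})$. Its principal curvatures are $\pm|K|^{1/2}$, and its parametrization as a graph stretches lengths by at most $W$. So (H) gives
$$|D^2u|\le W|K|^{1/2}\le C/\rho\quad\text{at the centre.}\tag{2}$$
This bound holds however close $|\nabla u|$ is to $1$.

Call $u$ a *generalized solution* on an open set if it is a uniform limit of solutions on every round disk compactly contained in that set. This property passes to locally uniform limits.

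**Lemma 1.**

(a) *Generalized solutions are $C^1$, and their locally uniform convergence implies $C^1_{\rm loc}$ convergence. A generalized solution is a solution wherever $|\nabla u|<1$.*

(b) *If a generalized solution has $\nabla u(z)=e$ with $|e|=1$, then $\nabla u=e$ along the whole maximal straight line through $z$ in direction $e$.*

(c) *Suppose $u$ is locally 1-Lipschitz, and no 1-Lipschitz modification compactly supported in a disk increases $\mathcal A(u)$. Then $u$ is a generalized solution.*

Part (b) is a version of the anti-peeling theorem of [BS] and of the lines of divergence of [M1].

*Proof.* (a) This follows from (2), Arzelà–Ascoli and elliptic regularity.

(b) Let solutions $w_k$ converge to $u$ on a disk about $z$. Let $\dot\gamma_k=\nabla w_k(\gamma_k)$ with $\gamma_k(0)=z$. By (1), the function $q_k=1-|\nabla w_k(\gamma_k)|^2$ satisfies $\dot q_k=2q_k\Delta w_k$. Since $q_k(0)\to0$, (2) and Gronwall's inequality give $q_k\to0$ uniformly on a fixed interval about $0$.

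A limit $\gamma$ of the $\gamma_k$ is therefore a 1-Lipschitz curve with $u(\gamma(t))=u(z)+t$. As $u$ is 1-Lipschitz, $\gamma$ is a straight segment along which $\nabla u=e$. So the set of points of the line where $\nabla u=e$ is open. It is also closed.

(c) Fix a disk $D$ and $0<\lambda<1$. Let $w$ be the solution given by (BS) for $\varphi=\lambda u$. If $c>\max_{\partial D}|u-w|$, then $\eta=(u-w-c)_+$ has compact support in $D$. Suppose $\eta\not\equiv0$. Strict concavity and the equation for $w$ give
$$\mathcal A(u)-\mathcal A(\min(u,w+c))<-\int_D\frac{\nabla w\cdot\nabla\eta}{\sqrt{1-|\nabla w|^2}}=0,$$
a contradiction. So $u\le w+c$, and likewise $u\ge w-c$. Now let $\lambda\to1$. ∎

## 3. The domain and its solutions

Let $\ell_j=|v_j|$, and let $n_j$ be the outer unit normal of the $j$-th edge of $\mathcal P$. Glue to this edge the half-strip $S_j=[0,\ell_j]\times[0,\infty)$, with coordinates $(s,y)$ and $\nabla y=n_j$. The result is a flat surface $\overline\Omega$, to which $x$ extends. Its boundary consists of $2r$ half-lines, called *sides*. Its interior $\Omega$ contains all of $\mathcal P$ except the vertices.

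Put $y=0$ on $\mathcal P$. Write $U$ for the interior of $\mathcal P$, and $d_A$ for the intrinsic distance in $\overline\Omega$ from a point $A$. Let
$$\mathcal C=\{u:\overline\Omega\to\mathbb R\ :\ u\text{ is 1-Lipschitz and }u=y\text{ on }\partial\Omega\}.$$
This set contains $y$, is convex, and is compact under locally uniform convergence.

On $S_j$ put $\sigma=\min(s,\ell_j-s)$. Every $u\in\mathcal C$ satisfies
$$y\le u\le\sqrt{\sigma^2+y^2}\le y+\frac{\sigma^2}{2y}\qquad\text{on }S_j.\tag{3}$$
For the upper bound, compare with the nearer vertex. For the lower bound, let $t\to\infty$ in $u\ge t-\sqrt{\sigma^2+(t-y)^2}$.

**Lemma 2.** *Let $Q\in\mathcal P$. Let $u\in\mathcal C$ vanish at $Q$ and be a generalized solution on $\Omega\setminus\{Q\}$. Then $u>0$ on $\Omega\setminus\{Q\}$. If $Q\in U$ or $Q$ is a vertex, then $u$ is a solution on $\Omega\setminus\{Q\}$. If $Q$ lies on the open $j$-th edge, then $u$ is a solution off the ray $Q+[0,\infty)n_j$.*

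*Proof.* Suppose $u\le0$ somewhere in $\Omega\setminus\{Q\}$. By (3), $u$ then attains its global minimum in $\Omega\setminus\{Q\}$. Near any such minimum point $u$ is a solution, hence constant by the strong maximum principle. By connectedness $u$ is constant, which is false. So $u>0$.

Suppose $|\nabla u|=1$ at a point of $\Omega\setminus\{Q\}$. Follow the line of Lemma 1(b) in the direction in which $u$ increases with slope $1$. It cannot end at $Q$ or at a vertex, since $u=0$ there. It cannot end at any other point of a side, since it would arrive transversally and $u=y+O(\sigma^2)$ there.

So the line is infinite, and $u\to\infty$ along it. It therefore contains a half-line $\{s=a,\ y>0\}$ of some $S_j$. On this half-line $u-y$ is constant, and the constant is $0$ by (3). Thus $u(a,0)=0$, so $(a,0)=Q$ and the line is the excluded ray. ∎

**Lemma 3.** *Let $u$ be as in Lemma 2, with $Q\in U$.*

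(a) *$\nabla u\to n_j$ in $S_j$ as $\sigma/y\to0$.*

(b) *If $A$ is $Q$ or a vertex, then $|\nabla u-\nabla d_A|\to0$ at $A$.*

*In particular, $|\nabla u|\to1$ along every sequence that leaves all compact subsets of $\Omega\setminus\{Q\}$.*

At $Q$, part (b) is the light-cone behaviour described by Ecker [E].

*Proof.* We use the following observation. Suppose that $\Omega\setminus\{Q\}$ contains the disk of radius $2\rho_k$ about $z_k$, and that unit vectors $e_k$ satisfy
$$u(z_k+\rho_ke_k)-u(z_k)=\rho_k+o(\rho_k).$$
Since $u$ is 1-Lipschitz, $u(z_k+t\rho_ke_k)-u(z_k)=t\rho_k+o(\rho_k)$ for each $t\in(0,1)$. By (2), $\nabla u(z_k)\cdot e_k\ge1-Ct-o(1)$. Hence $|\nabla u(z_k)-e_k|\to0$.

For (a), apply this with $\rho_k=\sigma(z_k)/2$ and $e_k=n_j$, using (3).

For (b), fix a small $\rho$. The function $b=c\operatorname{arsinh}(d_A/c)$ is a solution on $\{0<d_A<\rho\}$, and $b\le d_A$. Since $u$ has a positive minimum on $\{d_A=\rho\}$, we have $b\le u$ there if $c>0$ is small. Also $b\le u$ at $A$ and on any side issuing from $A$. The comparison principle gives $b\le u\le d_A$, so $u=d_A+O(d_A^3)$.

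Now let $z_k\to A$. After passing to a subsequence there are two cases. If the distance from $z_k$ to $\partial\Omega\cup\{Q\}$ is comparable to $d_A(z_k)$, the observation applies with $e_k=\nabla d_A(z_k)$. Otherwise $z_k$ approaches a vertex inside some $S_j$ with $\sigma/y\to0$. Then both $\nabla u$ and $\nabla d_A$ tend to $n_j$. ∎

## 4. The energy

We first construct a reference solution. For $L>0$, maximize the area over $\{y<L\}$ among those $u\in\mathcal C$ with $u=y$ on $\{y\ge L\}$. A maximizer exists by compactness and concavity. By Lemma 1(c), a subsequential limit $u_0\in\mathcal C$ as $L\to\infty$ is a generalized solution on $\Omega$. By Lemma 2, with $Q$ a vertex, $u_0$ is a positive solution on all of $\Omega$.

With $W_0=(1-|\nabla u_0|^2)^{-1/2}$, define on $\mathcal C$
$$\mathcal I(u)=\int_\Omega\Big[W_0\,(1-\nabla u_0\cdot\nabla u)-\sqrt{1-|\nabla u|^2}\Big]\in[0,\infty].$$
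The integrand is the gap between $p\mapsto\sqrt{1-|p|^2}$ and its tangent plane at $\nabla u_0$, evaluated at $p=\nabla u$. It is nonnegative and strictly convex in $p$. Hence $\mathcal I$ is lower semicontinuous, is strictly convex where finite, and vanishes only at $u_0$.

Suppose $\mathcal I(u)<\infty$ and $\tilde u\in\mathcal C$ agrees with $u$ outside a compact subset of $\Omega$. Since $\operatorname{div}(W_0\nabla u_0)=0$,
$$\mathcal I(\tilde u)-\mathcal I(u)=\mathcal A(u)-\mathcal A(\tilde u),\tag{4}$$
where the areas are taken over that compact set.

For $Q\in\mathcal P$ put
$$E(Q)=\min\{\mathcal I(u):u\in\mathcal C,\ u(Q)=0\}\in[0,\infty].$$
By compactness of $\mathcal C$, the minimum exists and $E$ is lower semicontinuous on $\mathcal P$. Since $u_0>0$ on $\Omega$, we have $E>0$ except at the vertices.

**Lemma 4.** *$E$ is finite on $U$. If $P$ is a vertex with angle less than $\pi$, then $E(Q)\to0$ as $Q\to P$ along the bisector.*

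*Proof.* For $Q\in U$, let $B_Q=\{d_Q\le u_0\}$. On $S_j$ we have $d_Q\ge y+\delta_j$, where $\delta_j=\operatorname{dist}(Q,S_j)>0$. By (3), $B_Q$ misses $\partial\Omega$, and $y\le\ell_j^2/\delta_j$ on $B_Q\cap S_j$. So $B_Q$ is a compact subset of $\Omega$. Applying (4) to $u_0$ and the competitor $\min(u_0,d_Q)$ gives
$$E(Q)\le|B_Q|<\infty,$$
where $|B_Q|$ is the Lebesgue measure.

Let $Q\to P$ along the bisector, which has direction $e$, and normalize $x(P)=0$. On the two strips containing $P$, points of $B_Q$ satisfy $|x-x(Q)|\le u_0\le|x|$, hence $x\cdot e\ge0$. Since $n_j\cdot e<0$ for these two strips, this confines $B_Q$ to a fixed bounded part of them. For the other strips, $\delta_j$ is bounded below. So the sets $B_Q$ stay in a fixed bounded set.

Finally, $u_0<d_P$ on $\Omega$, because $|\nabla u_0|<1$. Each point of $\Omega$ therefore eventually lies outside $B_Q$, and $|B_Q|\to0$ by dominated convergence. ∎

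For $Q\in U$, the minimizer $u_Q$ is unique by strict convexity. By (4) and Lemmas 1(c) and 2, it is a positive solution on $\Omega\setminus\{Q\}$. Using the $W$ and $T$ of $u_Q$, define the *charge* and the *force*
$$m(Q)=\oint W\nabla u_Q\cdot\nu\,dl,\qquad F(Q)=\oint T\nu\,dl.$$
The integrals are over any simple loop around $Q$, with outer normal $\nu$ and length element $dl$. We shall see in §6 that $F$ is, up to sign, the period that has to vanish.

**Lemma 5.** *On $U$, the function $E$ is $C^1$, with $\nabla E=F$ and $E\le m\,u_0$.*

*Proof.* Fix $Q_0\in U$ and a smooth cutoff $\chi$, equal to $1$ near $Q_0$ and supported in a small disk in $U$. For $Q$ near $Q_0$,
$$F(Q)=-\int T\nabla\chi,\qquad m(Q)=-\int W\nabla u_Q\cdot\nabla\chi,$$
and $|\nabla u_Q|\le\lambda$ on $\operatorname{supp}\nabla\chi$ for some $\lambda<1$.

For small $h\in\mathbb R^2$, the diffeomorphism $\Phi(z)=z+\chi(z)h$ is locally a translation off $\operatorname{supp}\nabla\chi$. So $u_Q\circ\Phi^{-1}$ lies in $\mathcal C$ and vanishes at $Q+h$. Its gradient at $\Phi(z)$ is $\nabla u_Q-(h\cdot\nabla u_Q)\nabla\chi+O(|h|^2)$, and $\det D\Phi=1+h\cdot\nabla\chi$. Thus the area changes by $h\cdot\int T\nabla\chi+O(|h|^2)$. By (4),
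$$E(Q+h)\le E(Q)+F(Q)\cdot h+C|h|^2.\tag{5}$$
Here $C$ and the allowed size of $h$ depend only on $\chi$ and $\lambda$.

In particular, $E$ is upper semicontinuous at $Q_0$. So every subsequential limit of $u_Q$ as $Q\to Q_0$ is a minimizer for $Q_0$, and hence equals $u_{Q_0}$. By Lemma 1(a), the convergence is $C^1$ on $\operatorname{supp}\nabla\chi$. Therefore $F$ is continuous at $Q_0$, and one $\lambda$ works for all $Q$ near $Q_0$. Applying (5) from $Q_0$ to $Q_0+h$, and from $Q_0+h$ to $Q_0$, gives $\nabla E(Q_0)=F(Q_0)$.

For the inequality, let $w_t=(1-t)u_Q+tu_0$. By convexity, $\mathcal I(w_t)\le(1-t)E(Q)$. For small $t>0$, the function $w_t-tu_0(Q)\chi$ lies in $\mathcal C$ and vanishes at $Q$. Comparing it with $w_t$ by (4) gives
$$E(Q)\le(1-t)E(Q)+t\,u_0(Q)\,m(Q)+O(t^2).$$
Divide by $t$ and let $t\to0$. ∎

## 5. The mountain pass

**Lemma 6.** *Let $Q_k\in U$ converge to $Q\in\partial\mathcal P$.*

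(a) *If $Q$ lies on the open $j$-th edge, then $F(Q_k)\cdot n_j\to+\infty$.*

(b) *If $Q$ is a vertex, then $m(Q_k)\le C(1+|F(Q_k)|)$, with $C$ independent of $k$.*

*Proof.* It suffices to prove each claim along a subsequence of any given sequence. So assume that $u_k=u_{Q_k}$ converges to some $u\in\mathcal C$. Lemma 2 applies to $u$ and $Q$. By Lemma 1(a), for large $k$ the tensors $T_k$ of $u_k$ are uniformly bounded on any compact subset of the open set where $u$ is a solution.

(a) Write $Q=(a,0)\in S_j$ and fix a small $\eta\in(0,1)$. For $1\le t\le2$, prolong the rectangle $[a-\eta,a+\eta]\times[0,t]$ to depth $\eta$ into $\mathcal P$, and compute $F(Q_k)$ on its boundary. The three sides other than the top lie in a fixed compact set that misses the ray of Lemma 2. They therefore contribute $O(1)$.

On the top, $n_j\cdot T_kn_j\ge\psi(\partial_yu_k)$, where $\psi(q)=q^2/\sqrt{1-q^2}$. Averaging over $t$ gives
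$$F(Q_k)\cdot n_j\ge\int_{a-\eta}^{a+\eta}\int_1^2\psi(\partial_yu_k)\,dy\,ds-C.$$
For $0<|s-a|<\eta$, the bounds $y\le u\le d_Q$ give
$$\int_1^2\partial_yu\,dy\ge2-\sqrt{1+(s-a)^2}\ge1-\tfrac12(s-a)^2.$$
The function $\psi$ is convex on $(-1,1)$ and increasing on $[0,1)$. By Jensen's inequality,
$$\int_1^2\psi(\partial_yu)\,dy\ge\frac1{4|s-a|}.$$
This is not integrable in $s$, so Fatou's lemma proves (a).

(b) Use polar coordinates $(\rho,\theta)$ at $Q$, in which $\mathcal P$ is locally $\{0\le\theta\le\alpha\}$ and $\Omega$ is locally $\{-\pi/2<\theta<\alpha+\pi/2\}$. We may assume $\theta(Q_k)\to\theta_\infty$. Take any $\beta\in(0,\alpha)$ with $|\beta-\theta_\infty|<\pi/2$, and let $e$ be the unit vector in direction $\beta$. For small $R$, the set $H=\{\rho\le3R,\ |\theta-\beta|\le\pi/2\}$ is a Euclidean half-disk, and $H\setminus\{Q\}\subset\Omega$.

For large $k$, the half-disk $\{|z-Q_k|\le2R,\ (z-Q_k)\cdot e\ge0\}$ lies in $H\setminus\{Q\}$. Its semicircle lies in the compact set $H\cap\{\rho\ge R\}$, where $T_k$ is bounded. Remove from this half-disk the disk of radius $\varepsilon$ about $Q_k$, and apply the divergence theorem to $T_ke$. On the diameter the outward flux density is $-e\cdot T_ke<0$. Hence
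$$\int_{\{|z-Q_k|=\varepsilon,\ e\cdot\nu\ge0\}}e\cdot T_k\nu\,dl\le C,\tag{6}$$
where $\nu$ points away from $Q_k$, and $C$ is independent of $k$ and $\varepsilon$.

Fix $k$ and let $\varepsilon\to0$. By Lemma 3(b), $\nabla u_k=\nu+o(1)$ on the circle of radius $\varepsilon$. So $d\mu=W\nabla u_k\cdot\nu\,dl$ is a positive measure on this circle, of mass $m(Q_k)$. Since $T_k\nu\,dl=\nabla u_k\,d\mu+W^{-1}\nu\,dl$, the definition of $F$ and (6) give
$$\int\nu\,d\mu=F(Q_k)+o(1),\qquad\int(e\cdot\nu)_+\,d\mu\le C+o(1).$$
Using $|t|=2t_+-t$, we obtain
$$\int|e\cdot\nu|\,d\mu\le2C+|F(Q_k)|+o(1).$$
The admissible angles $\beta$ fill an open interval, so this holds for two linearly independent vectors $e,e'$. As $|e\cdot\nu|+|e'\cdot\nu|$ has a positive lower bound on the unit circle, (b) follows. ∎

**Proposition 7.** *There is $Q\in U$ with $F(Q)=0$.*

*Proof.* We use the mountain pass argument [AR], with a weight in the manner of Cerami [Ce]. Suppose that $F$ has no zero.

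By Gauss–Bonnet, the angles $\alpha_j$ of $\mathcal P$ satisfy $\sum(\pi-\alpha_j)=2\pi$. So there are two vertices $P,P'$ with angles less than $\pi$. For small $\rho$, the compact arc $\Gamma=\mathcal P\cap\{d_P=\rho\}$ separates $P$ from $P'$ and contains no vertex. By lower semicontinuity, $E\ge c$ on $\Gamma$ for some $c>0$. By Lemma 4, the set $U_c=\{Q\in U:E(Q)<c\}$ has points on both sides of $\Gamma$. Thus $U_c$ is disconnected.

We claim that
$$\kappa:=\inf_{U\setminus U_c}u_0|F|>0.$$
Otherwise there are points $Q_k\in U\setminus U_c$ converging to some $Q\in\mathcal P$, with $u_0(Q_k)|F(Q_k)|\to0$. The limit is not in $U$, where $u_0|F|$ is continuous and positive. It is not on an open edge, where $u_0(Q)>0$ and $|F(Q_k)|\to\infty$. So it is a vertex. Then Lemmas 5 and 6(b) give the contradiction
$$c\le E(Q_k)\le C\,u_0(Q_k)\,(1+|F(Q_k)|)\to0.$$

Choose a smooth vector field $G$ on $U$ with $|G-F|<\min(1,|F|/2)$, and consider the flow
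$$\dot Q=-u_0\,G/|G|.$$
Its speed is bounded, so a trajectory with finite forward lifetime would converge to a point of $\partial\mathcal P$. That point cannot be a vertex $A$: the speed is at most $d_A$, so $d_A$ decays at most exponentially. Nor can it lie on an open edge: near such a point $G\cdot n_j>0$ by Lemma 6(a), so the flow moves away from the edge. Hence the flow exists for all positive times.

Along the flow, $\dot E\le-u_0|F|/2$. So $E$ decreases, at rate at least $\kappa/2$ outside $U_c$. Join any two points of $U_c$ by a path in $U$. The flow carries the whole path into $U_c$ in finite time, while its endpoints move within $U_c$. Thus $U_c$ is connected, a contradiction. ∎

## 6. The surface

Fix $Q\in U$ with $F(Q)=0$. Write $u=u_Q$ and $\Sigma=\Omega\setminus\{Q\}$, an open annulus.

**The upper half.** The $\mathbb R^2$-valued form $TJ\,dx$ is closed, because $T$ is symmetric and divergence-free. Its period around $Q$ is $-F(Q)=0$. So it equals $dY$ for some $Y:\Sigma\to\mathbb R^2$. Since $\det T=1$, the map $Y$ is an orientation-preserving local diffeomorphism. Put
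$$X=(Y,u):\Sigma\to\mathbb R^3.$$

Evaluating $dX$ on vectors parallel and perpendicular to $\nabla u$ shows that the induced metric is $W^2(|dx|^2-du^2)$, and that the unit normal is
$$N=(-J\nabla u,\ W^{-1}).$$
In this metric, a function $h$ is harmonic exactly when $\operatorname{div}(T\nabla h)=0$. So $u$ and the components of $x$ are harmonic. The equation $dY=TJ\,dx$ says that $Y+ix$ is holomorphic. Hence $X$ is a minimal immersion.

Its Gauss map $g=(N_1-iN_2)/(1+N_3)$ is holomorphic, with values in the unit disk. The Weierstrass representation reads
$$\partial Y=\tfrac12\big(g-g^{-1},\ i(g+g^{-1})\big)\,\partial u.\tag{7}$$

**Conformal type.** By Lemma 3, $|g|\to1$ at both ends of $\Sigma$. By the removable singularity theorem and the maximum principle, neither end is a puncture. So $\Sigma$ is conformally a round annulus $\{a<|z|<1\}$ with $a>0$, whose inner circle corresponds to $Q$. From now on, $\partial\Sigma$ and $\overline\Sigma$ refer to this model.

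Let $\overline M$ be the double of $\overline\Sigma$. It is a torus with a reflection fixing the two circles $\partial\Sigma$. By Schwarz reflection, $g$ extends to a nonconstant meromorphic function on $\overline M$, with $|g|=1$ on $\partial\Sigma$.

**Reflection of $X$.** Let $Z$ be the finite set of points of $\partial\Sigma$ at which $N=(-Jn_j,0)$ for some $j$. Consider a sequence in $\Sigma$ tending to a point of $\partial\Sigma\setminus Z$. By Lemma 3(a), it is bounded in $\overline\Omega$ and accumulates only at $Q$ or at vertices. By connectedness, each component of $\partial\Sigma\setminus Z$ corresponds to just one of these finitely many points.

Along each such component, therefore, $u$ tends to $0$ and $x$ tends to a constant. By Schwarz reflection, $u$ extends as an odd harmonic function, and $Y$ as an even harmonic map, to $\overline M\setminus Z$.

At a point of $Z$, take a local coordinate $w=\rho e^{i\theta}$ in which $\Sigma$ is $\{\operatorname{Im}w>0\}$. Expand
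$$u=\sum_{n\ge1}(a_n\rho^n+b_n\rho^{-n})\sin n\theta.$$
For $0<\theta<\pi$ we have $u>0$ and $|\sin n\theta|\le n\sin\theta$. So the $n$-th Fourier coefficient is at most $n$ times the first in absolute value. Letting $\rho\to0$ shows that $b_n=0$ for $n\ge2$.

Thus $\partial u$ is either holomorphic at the point or has a double pole there. By (7), the same alternative holds for $\partial X$. Let $Z_0\subset Z$ be the set of poles, and put $M=\overline M\setminus Z_0$. The Hopf boundary lemma gives $du\ne0$ on $\partial\Sigma\setminus Z_0$. So $X:M\to\mathbb R^3$ is a minimal immersion, symmetric in the plane $\{X_3=0\}$. Since all the poles are double, it is complete and proper, with finite total curvature and embedded ends.

**The ends and their fluxes.** No pole lies on the inner circle, because $u\to0$ at $Q$. For large $t$, the set $\{u>t\}\subset\Sigma$ has exactly one component at each pole, since there $u=\operatorname{Im}(-1/w)$ in a suitable coordinate. Seen in $\Omega$, the same set has exactly one component in each $S_j$. Indeed, (3) holds, and $\partial_yu>0$ for large $y$ by Lemma 3(a). Hence $Z_0=\{p_1,\dots,p_r\}$, where $p_j$ is the limit of points going to infinity in $S_j$.

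Draw simple arcs from $Q$ to infinity, one through each edge and up its strip, disjoint except at $Q$. They cut $\Omega$ into $r$ sectors. The only vertex adjacent to the sector between the arcs numbered $j-1$ and $j$ is $P_j$. In the round annulus, the $j$-th arc ends at $p_j$. It follows that $p_1,\dots,p_r$ lie in positive order on the outer circle, and that $x=x(P_j)$ on the boundary arc $(p_{j-1},p_j)$.

Take a small symmetric loop around $p_j$, with conormal pointing into the end. Since $x$ is the harmonic conjugate of $Y$, the horizontal flux through the upper half of the loop is
$$\int dx=x(P_{j+1})-x(P_j)=v_j.$$
The lower half contributes the mirror image of the flux through the upper half. So the flux of the end is $(2v_j,0)$. In particular, the end is catenoidal with horizontal axis, and $|Y|\to\infty$ at $p_j$.

**Alexandrov-embeddedness.** This is the easy direction of the symmetry criterion of [CR], and we include the argument. Let
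$$\mathcal B=\{(z,t):z\in\overline\Sigma\setminus Z_0,\ |t|\le u(z)\},\qquad \widehat X(z,t)=(Y(z),t).$$
Rescaling the vertical segments identifies $\mathcal B$ with a solid torus minus $r$ boundary points. Its boundary is $M$, on which $\widehat X=X$. The map $\widehat X$ is proper, because $|Y|\to\infty$ at each $p_j$. It is a local diffeomorphism over $\Sigma$, because $Y$ is one.

At a point of $\partial\Sigma\setminus Z_0$ the tangent plane is vertical. In suitable horizontal coordinates, the surface is locally a graph $\xi_2=h(\xi_1,t)$ with $h$ even in $t$. Since $N_3>0$ on $\Sigma$, we have $\partial_th\ne0$ for $t>0$, say $\partial_th>0$. Using $(\xi_1,\tau)$ with $\tau=u$ as coordinates on $\overline\Sigma$, the map $\widehat X$ becomes
$$(\xi_1,\tau,t)\mapsto(\xi_1,h(\xi_1,\tau),t),\qquad|t|\le\tau.$$
This is locally a homeomorphism onto the smooth domain $\{\xi_2\ge h(\xi_1,t)\}$. With these maps as boundary charts, $\widehat X$ is a local diffeomorphism on all of $\mathcal B$. The outward normal on $\Sigma$ is the upward normal $N$, so the orientation used to order the $p_j$ is the required one.

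Thus $M$ is an Alexandrov-embedded $r$-noid of genus one with horizontal ends. All its punctures lie on one of the two fixed circles, and its flux polygon is $(v_1,\dots,v_r)$. This proves the theorem. ∎
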